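\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\qtar}{\mathcal U_q(\wh\g_\mu)}

\begin{document}

\title[Quantizations of simple affine vertex algebras]{Twisted quantum affine algebras and quantizations of simple affine vertex algebras}
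\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be of type $A$, $D$ or $E$, with a diagram automorphism $\mu$. At every noncritical level we deform the simple affine vertex algebra of $\g$ to an $\hbar$-adic quantum vertex algebra whose equivariant $\phi$-coordinated quasi modules are modules for the twisted quantum affine algebra $\qtar$. At every admissible level we prove that the modules so obtained are exactly the restricted modules whose classical limit is a twisted module for the simple vertex algebra. At nonnegative integer levels they are the restricted integrable modules, and they are completely reducible. At level one the deformation is the algebra $V_L[[\hbar]]^\eta$ of Jing, Kong, Li and Tan, and we obtain a converse of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to quantize simple affine vertex algebras at all noncritical levels, and to determine which modules of a quantum affine algebra come from these quantizations.

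The classical theory has two layers. All restricted modules of level $\ell$ for an affine Lie algebra are modules for the universal affine vertex algebra $V^\ell$. The simple quotient $L_\ell$ selects a much smaller class: the integrable modules if $\ell$ is a positive integer (see \cite{FZ}, \cite{DLM}, \cite{Li1}), and, within the category $\mathcal O$, a family of admissible modules if $\ell$ is admissible (see \cite{A}). Frenkel and Jing \cite{FJ} asked for a parallel theory for quantum affine algebras. A framework for it is provided by the quantum vertex algebras of Etingof and Kazhdan \cite{EK1} and by Li's $\phi$-coordinated quasi modules (see \cite{Li3}, \cite{Li4}).

Let $\g$ be of type $A$, $D$ or $E$, with root lattice $L$ and diagram automorphism $\mu$. In \cite{JKLT3}, Jing, Kong, Li and Tan constructed a deformation $V_L[[\hbar]]^\eta$ of $V_L\cong L_1$. Their main theorem says that every equivariant $\phi$-coordinated quasi $V_L[[\hbar]]^\eta$-module is a restricted $\qtar$-module of level one. It does not say which modules occur, and it concerns one level only.

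The closest later work is due to Kong. For untwisted algebras, he matched restricted modules of any level with $\phi$-coordinated modules for a universal quantum vertex algebra \cite{K1}. For positive integer $\ell$ he also constructed there a quotient with classical limit $L_\ell$, and matched its $\phi$-coordinated weight modules with restricted integrable modules. In \cite{K3} he gave a unified construction of universal algebras for $\ell\in\C$ and of quotients for positive integer $\ell$, and extended the correspondence for the universal algebra to the twisted case. Ordinary modules for quantum lattice vertex algebras are classified in \cite{K2}. For the $R$-matrix approach to universal algebras, see \cite{EK1} and \cite{Ko}.

In this paper we treat the simple quotient without assuming that the level is an integer, and for every $\mu$. We first prove that at a noncritical level every nonzero quotient of $V^\ell$ has a flat quantization adapted to $\qtar$, and that the quantization of $L_\ell$ is unique. We then prove that, if $\ell$ is admissible, its equivariant $\phi$-coordinated quasi modules are exactly the restricted $\qtar$-modules $W$ of level $\ell$ such that $W/\hbar W$ is a twisted $L_\ell$-module. For $\ell\in\N$ these are the completed direct sums of integrable highest weight modules; no grading or weight decomposition is assumed. For $\mu=1$ we obtain a quantum analogue of Arakawa's theorem \cite{A}. For $\ell=1$ we obtain all equivariant $\phi$-coordinated quasi $V_L[[\hbar]]^\eta$-modules.

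We now describe the method. The quotients in \cite{K1} are defined by explicit relations, which rest on the integrability condition of Ding and Miwa \cite{DM}. We use no formulas for singular vectors. For $\mu=1$ we quantize the vacuum module by the functor of \cite{EK2} and show that the fields generated by the Drinfeld currents have the right classical limit. We pass to general $\mu$ by twisting with pseudo-derivations, an idea taken from \cite{EK1}, \cite{JKLT2}, \cite{JKLT3} and \cite{K3}. The converse rests on the observation that at an admissible level the maximal ideal $J$ of $V^\ell$ satisfies $J\cdot J=J$. This forces relations that hold modulo $\hbar$ to hold to all orders. When the maximal ideal is not idempotent we obtain only one direction of the correspondence. We do not treat the critical level or non-simply-laced $\g$.

Section 2 collects facts on $\hbar$-adic nonlocal vertex algebras, and Section 3 on affine vertex algebras and $\qtar$. In Section 4 we define quantizations and prove their rigidity, and in Section 5 we construct them. The main theorem is stated in Section 6 and proved in Section 7.

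We write $\N$ and $\Z_+$ for the nonnegative and the positive integers, $\Sing$ for the singular part of a series in $z$, and $q=e^\hbar$. A series is \emph{regular} if its singular part is zero. Results of \cite{JKLT3} are numbered as in the arXiv version.

\section{$\hbar$-adic nonlocal vertex algebras and their $\phi$-coordinated quasi modules}

Here we fix notation and state the general results that we need. Our definitions are those of \cite[Section 3]{JKLT3}.

\subsection{$\hbar$-adic nonlocal vertex algebras}
For a topologically free module $W=W_0[[\hbar]]$, set
$$\E^{(r)}_\hbar(W)=\Hom\big(W_0,W_0((x_1,\dots,x_r))\big)[[\hbar]],\qquad \E_\hbar(W)=\E_\hbar^{(1)}(W),$$
and $\E(W_0)=\Hom(W_0,W_0((x)))$. We write $F(x_1,x_2)\sim G(x_1,x_2)$ if, modulo each power of $\hbar$, the difference is killed by a power of $x_1-x_2$. Two fields are \emph{local} if $a(x_1)b(x_2)\sim b(x_2)a(x_1)$.

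Let $V$ be an $\hbar$-adic nonlocal vertex algebra, so in particular $V$ is topologically free. Set $\D v=v_{-2}\vac$. If $Y(u,z_1)Y(v,z_2)\sim\sum_r f_r(-z_2+z_1)Y(v_r,z_2)Y(u_r,z_1)$ with $f_r\in\C((z))[[\hbar]]$, then by the $\mathcal S$-Jacobi identity the difference of the two sides is
\begin{equation}\label{comm}
\Res_z Y(Y(u,z)v,z_2)\,z_1^{-1}\delta\big((z_2+z)/z_1\big).
\end{equation}

Let $\phi(x,z)$ be $x+z$ or $xe^z$. An $\hbar$-adically quasi-compatible subset $S$ of $\E_\hbar(W)$ generates an $\hbar$-adic nonlocal vertex algebra $U=\langle S\rangle_\phi$ with vacuum $1_W$ \cite[Theorem 3.31]{JKLT3}. Modulo $\hbar^n$ its vertex operator is
$$Y_\E^\phi(a(x),z)b(x)=f(\phi(x,z),x)^{-1}\big(f(x_1,x)a(x_1)b(x)\big)\big|_{x_1=\phi(x,z)},$$
where $f\neq0$ is chosen so that the product in parentheses takes values in Laurent series in $x_1,x$. By definition, $U$ is the closure of the set of fields $a(x)$ such that some $\hbar^ma(x)$ is a $\C[[\hbar]]$-linear combination of iterated products of elements of $S\cup\{1_W\}$. In particular $U/\hbar U\subset\E(W/\hbar W)$. The following is a form of Dong's lemma.

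\begin{lem}\label{dong}
A field $c(x)\in\E_\hbar(W)$ that is local with all elements of $S$ is local with all elements of $\langle S\rangle_\phi$.
\end{lem}

\begin{proof}
Suppose $c$ is local with $a$ and $b$, and work modulo $\hbar^n$. For large $k$,
$$(y-x_1)^k(y-x)^k\,[c(y),f(x_1,x)a(x_1)b(x)]=0.$$
Put $x_1=\phi(x,z)$. By induction on the power of $z$, each coefficient of $Y_\E^\phi(a(x),z)b(x)$ is local with $c$. Locality is also preserved by division by $\hbar$ and by limits.
\end{proof}

\subsection{Equivariant $\phi$-coordinated quasi modules}
From now on $\phi(x,z)=xe^z$ unless stated otherwise. Fix $N\in\Z_+$ and set
$$\xi=e^{2\pi\sqrt{-1}/N},\qquad t=x_2/x_1,\qquad \R=\C[t^{\pm1},(1-t^N)^{-1}][[\hbar]].$$
For $f\in\R$, let $\iota_{12}f$ and $\iota_{21}f$ be the expansions at $t=0$ and $t=\infty$, and let $\wt f(z)=f(e^{-z})\in\C((z))[[\hbar]]$. Partial fractions give
\begin{equation}\label{pf}
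(\iota_{12}-\iota_{21})f(t)=\sum_{k\in\Z_N}\Res_z f(\xi^ke^{-z})\,\delta(\xi^{-k}e^zt).
\end{equation}

Let $\mu$ be an automorphism of $V$ with $\mu^N=1$. An \emph{equivariant $\phi$-coordinated quasi $V$-module} is a topologically free $W$ with a $\C[[\hbar]]$-linear map $Y_W:V\to\E_\hbar(W)$ such that $Y_W(\vac,x)=1_W$ and
$$Y_W(Y(u,z)v,x)=Y_\E^\phi(Y_W(u,x),z)Y_W(v,x),\qquad Y_W(\mu v,x)=Y_W(v,\xi^{-1}x).$$
Here we require that, modulo each $\hbar^n$, one can take $f$ to be a power of $x_1^N-x^N$. For brevity we call $W$ an \emph{equivariant module}. One has $Y_W(\D v,x)=x\partial_xY_W(v,x)$.

For finitely many $f_r\in\R$, consider the relation
\begin{equation}\label{sloc}
Y(u,z_1)Y(v,z_2)\sim\sum_r\wt f_r(-z_2+z_1)Y(v_r,z_2)Y(u_r,z_1).
\end{equation}
The next result comes from \cite{Li4} and \cite{JKLT1}; see \cite[Theorems 2.21, 3.31 and Propositions 3.33, 3.35]{JKLT3}.

\begin{prop}\label{transfer}
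{\rm(a)} Let $W$ be an equivariant $V$-module and write $v(x)=Y_W(v,x)$. If \eqref{sloc} holds in $V$, then
\begin{multline}\label{phicomm}
u(x_1)v(x_2)-\sum_r\iota_{21}f_r(t)\,v_r(x_2)u_r(x_1)\\
=\sum_{k\in\Z_N}\Res_zY_W\big(Y(\mu^ku,z)v,x_2\big)\,\delta(\xi^{-k}e^zt).
\end{multline}

{\rm(b)} Let $S\subset\E_\hbar(W)$ contain $1_W$ and be stable under $\mu:a(x)\mapsto a(\xi^{-1}x)$. Suppose that for any $u,v\in S$ there are $u_r,v_r\in S$ and $f_r\in\R$ such that, modulo each $\hbar^n$, the left side of \eqref{phicomm} is killed by a power of $x_1^N-x_2^N$. Then $S$ is $\hbar$-adically quasi-compatible, $\mu$ is an automorphism of $\langle S\rangle_\phi$, $W$ is an equivariant $\langle S\rangle_\phi$-module, and \eqref{sloc} holds in $\langle S\rangle_\phi$.
\end{prop}

\section{Affine vertex algebras and twisted quantum affine algebras}

This section contains the classical facts that we use and a presentation of restricted $\qtar$-modules. Throughout, $\g$ is simple of type $A$, $D$ or $E$, with Cartan matrix $(a_{ij})_{i,j\in I}$, Chevalley generators $h_i,e_i^\pm$ and dual Coxeter number $h^\vee$. Roots have square length $2$, $\mu$ is a diagram automorphism of order $N$, and $\ell\in\C\setminus\{-h^\vee\}$.

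\subsection{Affine vertex algebras and twisted modules}
Let $V^\ell$ be the universal affine vertex algebra of level $\ell$. It is a module for $\wh\g=\g((z))\oplus\C\mathbf k$, and we write $a(n)=a\ot z^n$. By the Sugawara construction its ideals are its $\wh\g$-submodules, and they are graded by $L(0)$. Let $J_\ell$ be the maximal ideal and $L_\ell=V^\ell/J_\ell$. For an ideal $J$, the span $J\cdot J$ of all $u_nv$ with $u,v\in J$ is an ideal. We call $J$ \emph{idempotent} if $J\cdot J=J$.

The level is \emph{admissible} if $\ell+h^\vee=p/p'$ with coprime $p,p'\in\Z_+$ and $p\ge h^\vee$. Every $\ell\in\N$ is admissible. Let $Pr^\ell$ be the set of admissible weights of level $\ell$ whose integral root system is isomorphic to that of $\ell\Lambda_0$. By the definition of admissibility, $\lambda\in Pr^\ell$ satisfies $\langle\lambda+\rho,\beta^\vee\rangle\notin-\N$ for all positive real roots $\beta$.

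\begin{thm}[\cite{A}]\label{arakawa}
Let $\ell$ be admissible. An irreducible highest weight module $L(\lambda)$ of level $\ell$ is an $L_\ell$-module if and only if $\lambda\in Pr^\ell$. Every $L_\ell$-module in the category $\mathcal O$ is completely reducible.
\end{thm}

\begin{lem}\label{idem}
If $\ell$ is admissible, then $J_\ell$ is idempotent.
\end{lem}

\begin{proof}
Otherwise $J_\ell/J_\ell\cdot J_\ell$ is a nonzero $L_\ell$-module in $\mathcal O$, so it has a subquotient $L(\lambda)$ with $\lambda\in Pr^\ell$. This is a subquotient of the Verma module $M(\ell\Lambda_0)$, and $\lambda\ne\ell\Lambda_0$. Since $\ell$ is noncritical, the Kac--Kazhdan theorem \cite{KK} gives a positive real root $\beta$ with $\langle\lambda+\rho,\beta^\vee\rangle\in-\Z_+$. This is a contradiction.
\end{proof}

The twisted affine Lie algebra $\wh\g_\mu$ is spanned by its canonical central element $\mathbf k$ and the coefficients of currents $a(x)$, linear in $a\in\g$, where $(\mu a)(x)=a(\xi^{-1}x)$ and
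$$[a(x_1),b(x_2)]=\sum_{k\in\Z_N}\Big([\mu^ka,b](x_2)+\langle\mu^ka,b\rangle\,\mathbf k\,x_2\partial_{x_2}\Big)\delta(\xi^{-k}t).$$
A restricted $\wh\g_\mu$-module $M$ of level $\ell$ is a weak twisted $V^\ell$-module, with $Y^{\rm tw}_M(a,x^N)=N^{-1}x^{-N}a(x)$ \cite{Li1}. It is also an equivariant $\phi$-coordinated quasi $V^\ell$-module, with $Y_M^\phi(a,x)=a(x)$ \cite{CLTW}. We call $M$ a \emph{twisted $V^\ell/J$-module} if $Y_M^{\rm tw}$ vanishes on $J$.

The two structures differ by a change of coordinate, as in \cite{Z}. The substitution $z\mapsto e^{Nz}-1$ is an automorphism of $\wh\g$ preserving $\g[[z]]$. It induces a linear automorphism $\Theta$ of $V^\ell$ with $\Theta\vac=\vac$ and $\Theta\, a(n)=(a\ot(e^{Nz}-1)^n)\,\Theta$.

\begin{lem}\label{kernel}
The maps $Y_M^{\rm tw}$ and $Y_M^\phi$ have the same kernel.
\end{lem}

\begin{proof}
The map $\Theta$ takes ideals to ideals. If $v$ has weight $m$, then $\Theta v$ is $N^{-m}v$ plus terms of lower weight. As ideals are graded, $J\subset\Theta J$ for every ideal $J$. The same applies to $\Theta^{-1}$, so $\Theta J=J$.

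In the associativity formula for $Y_M^{\rm tw}(Y(a,y_0)v,y)$, put $y=x^N$ and $y_0=x^N(e^{Nz}-1)$. Taking residues gives
$$Y_M^{\rm tw}(a(n)v,x^N)=x^{Nn}\Res_z(e^{Nz}-1)^n\,Y_\E^\phi(a(x),z)Y_M^{\rm tw}(v,x^N).$$
By induction, $Y_M^{\rm tw}(v,x^N)=x^{-Nm}Y_M^\phi(\Theta v,x)$ for $v$ of weight $m$. Both kernels are ideals, hence graded and $\Theta$-stable, so they coincide.
\end{proof}

Let $x_i^\pm$ $(i\in\wh I)$ be the Chevalley generators of $\wh\g_\mu$, and let $\n_+$ be generated by the $x_i^+$. Let $P_+^\ell$ be the set of dominant integral weights of $\wh\g_\mu$ of level $\ell$. The next lemma is the twisted form of a result of \cite{DLM}; we include a proof.

\begin{lem}\label{regular}
Let $\ell\in\N$ and let $M$ be a restricted $\wh\g_\mu$-module of level $\ell$. The following are equivalent: {\rm(a)} $M$ is a twisted $L_\ell$-module; {\rm(b)} the $x_i^\pm$ are locally nilpotent on $M$; {\rm(c)} $M$ is a direct sum of modules $L(\Lambda)$ with $\Lambda\in P_+^\ell$.
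\end{lem}

\begin{proof}
That (c) implies (a) is proved in \cite[Section 5]{Li1}.

Assume (a). Each $x_i^\pm$ is a coefficient of some $a(x)$, where $a$ is an eigenvector of $\mu$ of nonzero weight for the $\mu$-fixed Cartan subalgebra. The $\g$-weights $\beta$ of $L_\ell$ in degree $m$ satisfy $\langle\beta,\beta\rangle\le2\ell m$, so $a(-1)^m\vac=0$ in $L_\ell$ for large $m$. The coefficients of $a(x)$ commute, and $a(x)^m=0$ by Lemma \ref{kernel}. Let $w\in M$, and let $R$ be the algebra generated by these coefficients, modulo the annihilator of $w$. Then $a(x)$ is a nilpotent element of $R((x))$, so its coefficients are nilpotent in $R$. This gives (b).

Assume (b). The span of the elements of $\n_+$ that are locally nilpotent on $M$ contains the $x_i^+$ and is stable under all $\exp(s\,\mathrm{ad}\,x_i^+)$. Hence it is $\n_+$. Any $w\in M$ is killed by an ideal of finite codimension in $\n_+$, so $U(\n_+)w$ is finite-dimensional by the PBW theorem. By Lie's theorem $\n_+$ acts on it by strictly triangular matrices. Now (c) follows from the complete reducibility theorem \cite[Theorem 10.7]{Kac}.
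\end{proof}

\subsection{Twisted quantum affine algebras}
For $a\in\C$ and a symbol $D$, define elements of $\C[D^2][[\hbar]]$ by
$$[a]_{q^D}=\frac{q^{aD}-q^{-aD}}{q^D-q^{-D}},\qquad\Omega(D)=\frac{q^D-q^{-D}}{D}=2\hbar+O(\hbar^3).$$
Write $a_{ij}^k=a_{\mu^k(i),j}$. With $D=t\partial_t$, define elements of $\R$ by
\begin{gather*}
p_{ij}(t)=\frac12\sum_{k\in\Z_N}[a^k_{ij}]_{q^D}\frac{1+\xi^{-k}t}{1-\xi^{-k}t},\qquad r_{ij}(t)=[\ell]_{q^D}Dp_{ij}(t),\\
g_{ij}(t)=\prod_{k\in\Z_N}\frac{q^{a^k_{ij}}-\xi^{-k}t}{1-q^{a^k_{ij}}\xi^{-k}t}=\exp\big(\Omega(D)p_{ij}(t)\big).
\end{gather*}
The last equality is seen by expanding at $t=0$. We have $p_{\mu(i),j}(t)=p_{ij}(\xi t)$ and $p_{\mu(i),\mu(j)}=p_{ij}$. With $\partial=d/dz$, we also have
\begin{equation}\label{pfacts}
\wt p_{ji}(-z)=-\wt p_{ij}(z),\qquad\Sing\wt p_{ij}=[a_{ij}]_{q^\partial}z^{-1},\qquad\wt r_{ij}=-[\ell]_{q^\partial}\partial\,\wt p_{ij}.
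\end{equation}
Set
$$F_{ij}=\prod_{k:\,a^k_{ij}\ne0}(x_1-\xi^{-k}q^{a_{ij}^k}x_2),\qquad G_{ij}=\prod_{k:\,a^k_{ij}\ne0}(q^{a_{ij}^k}x_1-\xi^{-k}x_2),$$
and $f_{ij}=F_{ij}\prod_{k:\,\mu^k(i)=j}(x_1-\xi^{-k}x_2)^{-1}$.

Let $\qtar$ be Drinfeld's twisted quantum affine algebra, with currents $E_i^\pm(x)$ and $\Psi_i^\pm(x)$ (\cite{Dr}, \cite[Definition 6.15]{JKLT3}). A module $W$ is \emph{restricted} if it is topologically free and these currents lie in $\E_\hbar(W)$. At level $\ell$, following \cite{JKLT3}, define $h_i(x)=h_i^+(x)+h_i^-(x)$ and $e_i^\pm(x)$ by
\begin{gather*}
\Omega(x\partial_x)h_i^\pm(x)=\pm\log\Psi_i^\pm(q^{\pm\ell/2}x),\\
e_i^+(x)=E_i^+(x),\qquad e_i^-(x)=E_i^-(q^{-\ell}x)\Psi_i^+(q^{-\ell/2}x)^{-1}.
\end{gather*}
Thus $h_i^+(x)$ consists of the negative powers of $x$ in $h_i(x)$ and half of the constant term. Put
$$b_i^\pm(x)=-q^{-\ell x\partial_x}\Omega(x\partial_x)h_i^\pm(x),\qquad K_i(x)=\exp(b_i^-(x))\exp(b_i^+(x)).$$

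\begin{prop}[{\cite[Proposition 6.20]{JKLT3}}, based on \cite{CJKT}]\label{pres}
A restricted $\qtar$-module of level $\ell$ amounts to a topologically free $W$ with fields $h_i(x),e_i^\pm(x)\in\E_\hbar(W)$ such that
\begin{align}
&h_{\mu(i)}(x)=h_i(\xi^{-1}x),\qquad e^\pm_{\mu(i)}(x)=e_i^\pm(\xi^{-1}x),\tag{R0}\\
&[h_i(x_1),h_j(x_2)]=\iota_{12}r_{ij}(q^{-\ell}t)-\iota_{21}r_{ij}(q^\ell t),\tag{R1}\\
&[h_i(x_1),e_j^\pm(x_2)]=\pm\big(\iota_{12}p_{ij}(q^{-\ell}t)-\iota_{21}p_{ij}(q^\ell t)\big)e_j^\pm(x_2),\tag{R2}\\
&e_i^+(x_1)e_j^-(x_2)-\iota_{21}g_{ij}(t)^{-1}e_j^-(x_2)e_i^+(x_1)\tag{R3}\\
&\qquad=\sum_{k\in\Z_N}\frac{\delta_{\mu^k(i),j}}{q-q^{-1}}\big(\delta(\xi^{-k}t)-K_j(x_2)\delta(\xi^{-k}q^{-2\ell}t)\big),\notag\\
&F_{ij}(x_1,x_2)e_i^\pm(x_1)e_j^\pm(x_2)=G_{ij}(x_1,x_2)e_j^\pm(x_2)e_i^\pm(x_1),\tag{R4}\\
&e^\pm_{iij}(qx,q^{-1}x,x)=0\quad\text{if }a_{ij}=-1.\tag{R5}
\end{align}
Here $e^\pm_{i_1\dots i_m}(x_1,\dots,x_m)=\prod_{r<s}f_{i_ri_s}(x_r,x_s)\,e^\pm_{i_1}(x_1)\cdots e^\pm_{i_m}(x_m)$, which lies in $\E_\hbar^{(m)}(W)$ when {\rm(R0)--(R4)} hold.
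\end{prop}

We restate (R5) (cf.\ \cite[Proposition 6.21]{JKLT3}). Assume (R0)--(R4) and $a_{ij}=-1$. Up to units of $\C((x))[[z,\hbar]]$, $f_{ij}(xe^z,x)$ is $z+\hbar$ and $f_{ii}(xe^z,q^{-1}x)$ is $(z-\hbar)/(z+\hbar)$. So $v^\pm(x)=\Res_zY_\E^\phi(e_i^\pm(x),z)e_j^\pm(x)$ is a unit times $e_{ij}^\pm(q^{-1}x,x)$. In turn, $Y_\E^\phi(e_i^\pm(x),z)v^\pm(x)$ is a unit times $(z-\hbar)^{-1}e_{iij}^\pm(xe^z,q^{-1}x,x)$. Hence
\begin{equation}\label{serre}
\text{(R5) holds if and only if the series }Y_\E^\phi(e_i^\pm(x),z)v^\pm(x)\text{ are regular.}
\end{equation}

By \cite{Dr}, \cite{B} and \cite{Da} (see also \cite{CJKT}), $\qtar$ is the Drinfeld--Jimbo algebra of $\wh\g_\mu$, and modulo $\hbar$ this identification is the loop realization. We denote the Drinfeld--Jimbo generators by $X_i^\pm,H_i$ $(i\in\wh I)$. If $W$ is restricted of level $\ell$, then $W/\hbar W$ is a restricted $\wh\g_\mu$-module of level $\ell$, on which $h_i(x),e_i^\pm(x)$ become the currents of $h_i,e_i^\pm\in\g$.

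When speaking of the category $\mathcal O$ we adjoin the degree derivation. Let $\mathcal O[[\hbar]]$ and $\mathcal O_\hbar$ be the categories $\mathcal O$ of topologically free modules for $\wh\g_\mu$ and $\qtar$, with weights independent of $\hbar$.

\begin{thm}[{\cite[Theorem 4.2 and its proof]{EK2}}]\label{ek}
There is an equivalence $\mathcal F:\mathcal O[[\hbar]]\to\mathcal O_\hbar$ that preserves the underlying weight-graded $\C[[\hbar]]$-module and the reduction modulo $\hbar$. It takes $L(\lambda)[[\hbar]]$ to the irreducible highest weight module $L_\hbar(\lambda)$.
\end{thm}

\section{Current systems and their rigidity}

In this section we write the relations (R1)--(R5) inside a nonlocal vertex algebra, prove a universal property, and compare with restricted modules.

\subsection{Current systems}
Let $\gamma_i\in\hbar^2\C[[\hbar]]$ be the constant term in $z$ of $\Omega(\partial)^2\,\wt r_{ii}(z+\ell\hbar)$. Given elements $h_i$ of an $\hbar$-adic nonlocal vertex algebra $U$, set
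\begin{equation}\label{defK}
b_i=-q^{-\ell\D}\Omega(\D)h_i\in\hbar U,\qquad K_i=e^{-\gamma_i/2}\exp\big((b_i)_{-1}\big)\vac.
\end{equation}
Relations of the following kind appear in \cite{JKLT3}, \cite{K1} and \cite{K3}.

\begin{de}
A \emph{current system} of type $(\mu,\ell)$ in $U$ is a family $h_i,e_i^\pm\in U$ $(i\in I)$ such that, for all $i,j\in I$ and all signs $\epsilon,\epsilon'$,
\begin{align}
&[Y(h_i,z_1),Y(h_j,z_2)]=\wt r_{ij}(z_1-z_2+\ell\hbar)-\wt r_{ij}(-z_2+z_1-\ell\hbar),\tag{V1}\\
&[Y(h_i,z_1),Y(e_j^\pm,z_2)]\tag{V2}\\
&\qquad=\pm\big(\wt p_{ij}(z_1-z_2+\ell\hbar)-\wt p_{ij}(-z_2+z_1-\ell\hbar)\big)Y(e_j^\pm,z_2),\notag\\
&Y(e_i^\epsilon,z_1)Y(e_j^{\epsilon'},z_2)\sim\wt g_{ij}(-z_2+z_1)^{\epsilon\epsilon'}Y(e_j^{\epsilon'},z_2)Y(e_i^\epsilon,z_1),\tag{V3}\\
&\Sing Y(e_i^+,z)e_j^-=\frac{\delta_{ij}}{q-q^{-1}}\big(z^{-1}\vac-(z+2\ell\hbar)^{-1}K_i\big),\tag{V4}\\
&(z-a_{ij}\hbar)Y(e_i^\pm,z)e_j^\pm\text{ is regular, and so is }Y(e_i^\pm,z)e_j^\pm\text{ if }a_{ij}=0,\tag{V5}\\
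&Y(e_i^\pm,z)(e_i^\pm)_0e_j^\pm\text{ is regular if }a_{ij}=-1.\tag{V6}
\end{align}
\end{de}

\begin{lem}\label{limit}
Let $U$ have a current system, let $n\in\Z_+$, and let $A$ be the nonlocal vertex subalgebra of $U/\hbar^nU$ that it generates over $\C[[\hbar]]$. Then there is a surjective homomorphism $V^\ell\to A/\hbar A$ matching the elements $h_i,e_i^\pm$. Moreover, $A$ is generated by the $e_i^\pm$.
\end{lem}

\begin{proof}
By (V1)--(V3) the generators of $A/\hbar A$ are mutually local, so $A/\hbar A$ is a vertex algebra. By \eqref{defK}, the image of $(\vac-K_i)/(q-q^{-1})$ lies in $h_i+\hbar A$. Hence in $A/\hbar A$ we have
\begin{gather*}
\Sing Y(h_i,z)h_j=\ell a_{ij}z^{-2}\vac,\qquad\Sing Y(h_i,z)e_j^\pm=\pm a_{ij}z^{-1}e_j^\pm,\\
\Sing Y(e_i^+,z)e_j^-=\delta_{ij}(z^{-1}h_i+\ell z^{-2}\vac).
\end{gather*}
By (V5), $Y(e_i^\pm,z)e_j^\pm$ has at most a simple pole there, and none if $a_{ij}=0$. For $i=j$ skew symmetry excludes the simple pole. Finally, (V6) gives the Serre relations for the currents. These are the relations in the current presentation of the affine Lie algebra (\cite{G}; see \cite[Section 2]{K1}). So $A/\hbar A$ is a vacuum module of level $\ell$, and hence a quotient of $V^\ell$. It is generated by the $e_i^\pm$, and since $\hbar$ is nilpotent on $A$, so is $A$.
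\end{proof}

In particular, every $A$-module killed by $\hbar$, such as $U/\hbar U$, is a $V^\ell$-module.

\begin{de}
Let $J$ be a proper ideal of $V^\ell$. A \emph{$\mu$-quantization} of $V^\ell/J$ is an $\hbar$-adic nonlocal vertex algebra $\V$ with a current system of type $(\mu,\ell)$ such that $V^\ell\to\V/\hbar\V$ is surjective with kernel $J$.
\end{de}

The current system then generates $\V/\hbar^n\V$ for every $n$.

\begin{prop}\label{rigid}
Let $\V$ be a $\mu$-quantization of $V^\ell/J$, and let $U$ have a current system of type $(\mu,\ell)$. If $\Hom_{\wh\g}(J,U/\hbar U)=0$, there is a unique homomorphism $\V\to U$ matching the current systems. The hypothesis holds in each of these cases:

{\rm(a)} $J$ is idempotent and acts as zero on $U/\hbar U$;

{\rm(b)} $J=J_\ell$ and $U/\hbar U=L_\ell$.
\end{prop}

\begin{proof}
The pairs of corresponding generators form a current system in $\V\times U$. Fix $n$, and let $A\subset\V/\hbar^n\V\times U/\hbar^nU$ be the subalgebra that they generate. The first projection of $A$ is surjective. Let $P\subset U/\hbar^nU$ be its kernel.

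Since $\V/\hbar^n\V$ is free over $\C[\hbar]/(\hbar^n)$, the projection splits over this ring. Therefore
$$0\to P/\hbar P\to A/\hbar A\to V^\ell/J\to0$$
is exact. By Lemma \ref{limit}, $P/\hbar P$ is a quotient of $J$. If $P\ne0$, choose $m<n$ maximal with $P\subset\hbar^mU/\hbar^nU$. Then
$$J\to P/\hbar P\to\hbar^mU/\hbar^{m+1}U\cong U/\hbar U$$
is a nonzero $\wh\g$-map, contrary to the hypothesis. So $P=0$, and $A$ is the graph of a homomorphism $\V/\hbar^n\V\to U/\hbar^nU$. These homomorphisms are determined by their values on the generators. Hence they are compatible, and we take their limit.

In case (a), any $\wh\g$-map $f$ satisfies $f(J)=f(J\cdot J)=J\cdot f(J)=0$. In case (b), $f$ commutes with $L(0)$ and $J_\ell$ has no nonzero vector of weight $0$. So the image of $f$ is a proper submodule of $L_\ell$, and is zero.
\end{proof}

\subsection{Current systems and restricted modules}

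\begin{prop}\label{dict}
{\rm(a)} Let $W$ be a restricted $\qtar$-module of level $\ell$. The fields $h_i(x),e_i^\pm(x)$ form a current system of type $(\mu,\ell)$ in the algebra $U_W=\langle h_i(x),e_i^\pm(x)\mid i\in I\rangle_\phi$, and $W$ is an equivariant $U_W$-module. The kernel of $V^\ell\to U_W/\hbar U_W$ is $\ker Y^{\rm tw}_{W/\hbar W}$.

{\rm(b)} Let $U$ have a current system of type $(\mu,\ell)$ and an automorphism $\mu$ with $\mu^N=1$, $\mu h_i=h_{\mu(i)}$ and $\mu e_i^\pm=e^\pm_{\mu(i)}$. Every equivariant $U$-module $W$ is a restricted $\qtar$-module of level $\ell$ with $h_i(x)=Y_W(h_i,x)$ and $e_i^\pm(x)=Y_W(e_i^\pm,x)$.
\end{prop}

\begin{proof}
In (a), relations (R0)--(R4) allow us to apply Proposition \ref{transfer}(b). This gives the algebra $U_W$, the module structure, (V3), and the relations (V1), (V2) up to $\sim$. In (b), (R0) is the equivariance. So in both cases \eqref{phicomm} is available for each pair $u,v$ of generators. Its right side is determined by the images under $Y_W$ of the series $\Sing Y(\mu^ku,z)v$. It also determines them, because the derivatives of the $\delta(\xi^{-k}t)$ are linearly independent.

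By \eqref{comm}, given the relations up to $\sim$, (V1) and (V2) are equivalent to
\begin{align*}
\Sing Y(h_i,z)h_j&=\Sing\wt r_{ij}(z+\ell\hbar)\,\vac,\\
\Sing Y(h_i,z)e_j^\pm&=\pm\Sing\wt p_{ij}(z+\ell\hbar)\,e_j^\pm.
\end{align*}
Apply \eqref{pf} to $r_{ij}(q^{-\ell}t)$ and $p_{ij}(q^{-\ell}t)$. Then \eqref{phicomm} matches these formulas with (R1) and (R2).

Next we show that (R1) implies $Y_W(K_i,x)=K_i(x)$ (cf.\ \cite[Lemma 7.5]{JKLT3}). The field $b(x)=Y_W(b_i,x)$ equals $b_i^+(x)+b_i^-(x)$. As $r_{ij}$ vanishes at $0$ and $\infty$, (R1) gives $[b_i^\pm(x_1),b_i^\pm(x_2)]=0$ and
$$[b_i^+(x_1),b_i^-(x_2)]=\iota_{12}\,\Omega(t\partial_t)^2r_{ii}(q^{-\ell}t).$$
Let $w_n=\sum_k\binom nkb_i^-(x)^kb_i^+(x)^{n-k}$. By Wick's formula, the constant term in $z$ of $Y_\E^\phi(b(x),z)w_n$ is $w_{n+1}+n\gamma_iw_{n-1}$. Thus this mode acts on the $w_n$ as $s+\gamma_i\partial_s$ acts on the powers $s^n$. Since $\exp(s+\gamma_i\partial_s)1=e^{\gamma_i/2}e^s$, the claim follows.

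For $c\in\C$ we have $\Res_z(z-c\hbar)^{-1}\delta(\xi^{-k}e^zt)=\delta(\xi^{-k}q^ct)$. So \eqref{phicomm} matches (V4) with (R3).

If (V5) holds, the right side of \eqref{phicomm} for $e_i^\pm,e_j^\pm$ is a combination of the $\delta(\xi^{-k}q^{a_{ij}^k}t)$ with $a^k_{ij}\neq0$. These are killed by $F_{ij}$, and $F_{ij}g_{ij}=G_{ij}$, which gives (R4). Conversely, (R4) shows that $F_{ij}e_i^\pm(x_1)e_j^\pm(x_2)\in\E_\hbar^{(2)}(W)$. Hence $F_{ij}(e^z,1)Y_\E^\phi(e_i^\pm(x),z)e_j^\pm(x)$ is regular. Up to a unit of $\C[[z,\hbar]]$, $F_{ij}(e^z,1)$ is $z-a_{ij}\hbar$ if $a_{ij}\ne0$ and $1$ otherwise. This gives (V5). By \eqref{serre}, (V6) matches (R5).

Finally, in (a) the map $V^\ell\to U_W/\hbar U_W\subset\E(W/\hbar W)$ is $Y^\phi_{W/\hbar W}$, since the two agree on generators. Lemma \ref{kernel} identifies its kernel.
\end{proof}

\section{$\hbar$-adic deformations of affine vertex algebras}

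We now construct $\mu$-quantizations, first for $\mu=1$ and then in general, and we identify the level one case. Fix a proper ideal $J$ of $V^\ell$ and write $\bar V=V^\ell/J=\bigoplus_{m\ge0}\bar V_m$.

\subsection{The untwisted case}

\begin{prop}\label{untwisted}
The vertex algebra $\bar V$ has a $1$-quantization.
\end{prop}

\begin{proof}
Take $\mu=1$. Let $W=\mathcal F(\bar V[[\hbar]])$, where the degree derivation acts as $-L(0)$. This is a restricted module of level $\ell$ with $W/\hbar W=\bar V$. Set $U=U_W$ and $\bar U=U/\hbar U\subset\E(\bar V)$. By Proposition \ref{dict}(a), the kernel of $V^\ell\to\bar U$ is $J$. It remains to prove surjectivity, that is, that division by $\hbar$ produces no new classical fields.

\emph{Step 1: every $a(x)\in\bar U$ is local with $Y(b,x)$ for all $b\in\g$.}
By (R2), $[b_i^+(x_1),e_j^\pm(x_2)]=\mp\iota_{12}\log g_{ij}(t)\,e_j^\pm(x_2)$. By (R3) and (R4),
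$$e_i^\epsilon(x_1)e_j^{\epsilon'}(x_2)\sim\iota_{21}g_{ij}(t)^{\epsilon\epsilon'}e_j^{\epsilon'}(x_2)e_i^\epsilon(x_1).$$
So the fields $c_i^\pm(x)=e_i^\pm(x)\exp(\pm b_i^+(x))$ are local with all $e_j^\epsilon(x)$. By Lemmas \ref{limit} and \ref{dong} they are local with $U$. Modulo $\hbar$, $c_i^\pm(x)$ is $xY(e_i^\pm,x)$. The claim follows from Dong's lemma.

\emph{Step 2: an embedding $\sigma:\bar U\to\prod_m\bar V_m$.}
The generators of $U$ satisfy $[L(0),a(x)]=x\partial_xa(x)$. This property is preserved by $Y_\E^\phi$, by division by $\hbar$ and by limits. So for $a(x)\in\bar U$ we may write
$$e^{-xL(-1)}a(x)\vac=\sum_{m\ge0}v_mx^m\quad\text{with }v_m\in\bar V_m,$$
and we set $\sigma(a)=(v_m)_m$. By Step 1, the vectors killed by $a(x)$ form a $\wh\g$-submodule of $\bar V$. Hence $\sigma$ is injective.

For $b\in\g$, let $b\{n\}$ be the action of $b\ot(e^z-1)^n\in\wh\g$ on $\bar U$. These operators define a second $\wh\g$-module structure on $\bar U$. The current of $b$ is $xY(b,x)$. Step 1 and the change of variable $x_1=xe^z$ give
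$$b\{n\}a(x)=x^{-n}\Res_{x_1}\big((x_1-x)^nY(b,x_1)a(x)-(-x+x_1)^na(x)Y(b,x_1)\big).$$
On $\vac$ the second term contributes nothing, and the first gives
$$x^{-n}e^{xL(-1)}b(n)e^{-xL(-1)}a(x)\vac.$$
Thus $\sigma(b\{n\}a)=b(n)\sigma(a)$. In particular $\sigma L\{0\}=L(0)\sigma$, where $L\{0\}$ is the Sugawara operator of the second structure.

\emph{Step 3: $L\{0\}$ is locally finite on $\bar U$.}
An element of $\bar U$ has a representative $u\in U$ such that some $\hbar^mu$ is a combination of products of generators. Let $A\subset U/\hbar^{m+1}U$ be as in Lemma \ref{limit}, and set $X=A\cap(\hbar^mU/\hbar^{m+1}U)$. Under $\hbar^mU/\hbar^{m+1}U\cong\bar U$, this is a $\wh\g$-submodule containing the given element.

The successive quotients of the finite filtration $X\cap\hbar^jA$ embed in $\hbar^jA/\hbar^{j+1}A$. The latter is a quotient of $A/\hbar A$, and hence of $V^\ell$. So $X$ has a finite filtration whose factors are subquotients of $V^\ell$. The same holds for the second structure, because $\Theta$ identifies the two structures on $V^\ell$. This proves the claim.

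By Steps 2 and 3, each $\sigma(a)$ is killed by a nonzero polynomial in $L(0)$, so it lies in $\bar V$. Thus $\sigma$ embeds $\bar U$ in $\bar V$, with $\sigma(1_W)=\vac$. The submodule generated by $1_W$ already maps onto $\bar V$. Therefore it is all of $\bar U$.
\end{proof}

\subsection{The twisted case}

\begin{thm}\label{exist}
For every diagram automorphism $\mu$, the vertex algebra $\bar V$ has a $\mu$-quantization.
\end{thm}

\begin{proof}
Let $(\V,Y)$ be a $1$-quantization, and mark its structure functions with a superscript $0$. We change $Y$ without changing it modulo $\hbar$. Write $\Omega=\Omega(\partial)$ and $\Delta=q^{\ell\partial}-q^{-\ell\partial}=[\ell]_{q^\partial}\Omega\,\partial$.

\emph{Step 1: pseudo-derivations.}
Let $\theta=(\theta_{ij})$ be a matrix over $\C((x))[[\hbar]]$. As the Cartan matrix is invertible, there are $\varphi_{ik}\in\C((x))[[\hbar]]$ with $\sum_k[a_{kj}]_{q^\partial}q^{\ell\partial}\varphi_{ik}=\theta_{ij}$. Set
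$$\Phi_i^\theta(x)=\sum_{k\in I}\Res_y\varphi_{ik}(x-y)Y(h_k,y).$$
This involves only nonnegative modes of the $h_k$. By (V1), (V2) and \eqref{pfacts},
\begin{equation}\label{Phi}
\begin{aligned}
{}[\Phi_i^\theta(x),Y(e_j^\pm,z)]&=\pm\theta_{ij}(x-z)Y(e_j^\pm,z),\\
[\Phi_i^\theta(x),Y(h_j,z)]&=-([\ell]_{q^\partial}\partial\theta_{ij})(x-z).
\end{aligned}
\end{equation}
All these operators commute with each other, kill $\vac$, and satisfy $[\D,\Phi_i^\theta(x)]=\partial\Phi_i^\theta(x)$.

\emph{Step 2: new fields.}
Now take $\theta_{ij}=\frac12(\wt p_{ij}-\wt p^{\,0}_{ij})$. It lies in $\C[[x,\hbar]]$ and satisfies $\theta_{ji}(-x)=-\theta_{ij}(x)$. Set $\rho_{ij}=\Omega\theta_{ij}$ and
$$\wh h_i(x)=Y(h_i,x)+\Delta\Phi_i^\theta(x),\qquad\wh e_i^{\,\pm}(x)=Y(e_i^\pm,x)\exp\big(\pm\Omega\Phi_i^\theta(x)\big).$$
By \eqref{Phi}, passing to these fields changes (V1)--(V3) as follows, with all functions evaluated at $z_1-z_2$. The right side of (V1) gains the term $-2\Delta[\ell]_{q^\partial}\partial\theta_{ij}=\Delta(\wt r_{ij}-\wt r^{\,0}_{ij})$. The bracket on the right of (V2) gains the term $2\Delta\theta_{ij}=\Delta(\wt p_{ij}-\wt p^{\,0}_{ij})$. In (V3), $\wt g^{\,0}_{ij}$ is multiplied by $e^{2\rho_{ij}}=\wt g_{ij}/\wt g^{\,0}_{ij}$. So the new fields satisfy (V1)--(V3) of type $(\mu,\ell)$. In particular they are $\hbar$-adically $\mathcal S$-local, hence compatible \cite{Li3}. Let $U\subset\E_\hbar(\V)$ be the algebra that they generate for $\phi(x,z)=x+z$.

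\emph{Step 3: $U\cong\V$.}
Every $a(x)\in U$ satisfies $[\D,a(x)]=\partial a(x)$. Hence $a(x)\vac=e^{x\D}\tau(a)$ for some $\tau(a)\in\V$. It follows that $a(x_1)b(x)\vac=e^{x\D}a(x_1-x)\tau(b)$, and therefore
\begin{equation}\label{tau}
\tau\big(Y_\E^\phi(a(x),z)b(x)\big)=a(z)\tau(b).
\end{equation}
Consider $c_i^\pm(x)=\wh e_i^{\,\pm}(x)\exp(\mp\Omega\Phi_i^{\wt p}(x))$. By (V3), \eqref{Phi} and $\log\wt g_{ij}=\Omega\wt p_{ij}$, these fields are local with all $\wh e_j^{\,\epsilon}(z)$. By (V2), \eqref{Phi} and \eqref{pfacts},
$$[\wh h_j(z),c_i^\pm(x)]\sim\pm\big((\Delta\wt p_{ji})(z-x)-(\Delta\wt p_{ij})(x-z)\big)c_i^\pm(x)\sim0.$$
By Lemma \ref{dong}, the $c_i^\pm(x)$ are local with $U$. So every element of $U/\hbar U\subset\E(\bar V)$ is local with the generating fields $Y(e_i^\pm,x)$ of $\bar V$, and it vanishes if it kills $\vac$. Thus $\tau$ is injective modulo $\hbar$. It is surjective modulo $\hbar$, because $U/\hbar U$ contains $Y(\bar V,x)$. Hence $\tau$ is bijective.

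Transport the structure of $U$ to $\V$ by $\tau$, and call it $\wh Y$. It has the same vacuum and the same $\D$ as $Y$, and $\wh Y\equiv Y$ modulo $\hbar$. By \eqref{tau}, $\wh Y(h_i,x)=\wh h_i(x)$ and $\wh Y(e_i^\pm,x)=\wh e_i^{\,\pm}(x)$.

\emph{Step 4: the remaining relations.}
By \eqref{Phi},
$$\wh Y(e_i^\epsilon,z)e_j^{\epsilon'}=e^{\epsilon\epsilon'\rho_{ij}(z)}\,Y(e_i^\epsilon,z)e_j^{\epsilon'}.$$
As $\rho_{ij}$ is regular, this gives (V5), and (V4) for $i\ne j$.

Let $a_{ij}=-1$ and $v=\Res_zY(e_i^\pm,z)e_j^\pm$, so that $\Sing Y(e_i^\pm,z)e_j^\pm=(z+\hbar)^{-1}v$. Then $\Res_z\wh Y(e_i^\pm,z)e_j^\pm=e^{\rho_{ij}(-\hbar)}v$. By \eqref{Phi} again,
$$\wh Y(e_i^\pm,z)v=e^{\rho_{ii}(z+\hbar)+\rho_{ij}(z)}\,Y(e_i^\pm,z)v,$$
which is regular. This gives (V6).

Since $\rho_{ii}$ is odd and divisible by $\hbar$, we have $\rho_{ii}(0)=0$ and $\rho_{ii}(-2\ell\hbar)\in\hbar^2\C[[\hbar]]$. So (V4) for $i=j$ holds for $\wh Y$ with the vector $e^{-\rho_{ii}(-2\ell\hbar)}K_i$, where $K_i$ is formed with $Y$ and $\gamma_i^0$. Let $\wh K_i$ be formed with $\wh Y$ and $\gamma_i$. The constant term of $\wh Y(b_i,z)$ is $(b_i)_{-1}+Z$, where $Z\vac=0$ and, by \eqref{Phi}, $[Z,(b_i)_{-1}]\in\hbar^2\C[[\hbar]]$. By the Baker--Campbell--Hausdorff formula, $\wh K_i\in(1+\hbar^2\C[[\hbar]])K_i$. Hence
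$$e^{-\rho_{ii}(-2\ell\hbar)}K_i=e^{-2\hbar s_i}\wh K_i\quad\text{for some }s_i\in\hbar\C[[\hbar]].$$
Replace $h_i$ by $h_i+s_i\vac$. This multiplies $\wh K_i$ by $e^{-2\hbar s_i}$ and affects neither the other relations nor the classical limit. Now (V4) holds as well.
\end{proof}

\begin{coro}\label{unique}
Suppose that $J$ is $\mu$-stable, and is maximal or idempotent. Then the $\mu$-quantization $\V$ of $V^\ell/J$ is unique up to a unique isomorphism matching the current systems. It has an automorphism $\mu$ with $\mu^N=1$, $\mu h_i=h_{\mu(i)}$ and $\mu e_i^\pm=e^\pm_{\mu(i)}$. If $J=J_\ell$, then $\V$ is a non-degenerate $\hbar$-adic quantum vertex algebra.
\end{coro}

\begin{proof}
Uniqueness follows from Proposition \ref{rigid}. The family $h_{\mu(i)},e^\pm_{\mu(i)}$ also makes $\V$ a $\mu$-quantization, which gives the automorphism.

Each $\V/\hbar^n\V$ is generated by an $\mathcal S$-local subspace, so it is a weak quantum vertex algebra \cite{Li2}. The algebra $L_\ell$ has countable dimension and is irreducible over itself, so it is non-degenerate \cite{Li2}. Thus for $J=J_\ell$ the $\mathcal S$-locality data modulo $\hbar^n$ are unique, and they have a limit. So $\V$ is a non-degenerate $\hbar$-adic weak quantum vertex algebra. Such an algebra is an $\hbar$-adic quantum vertex algebra (\cite{EK1}, \cite[Proposition 3.14]{JKLT3}).
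\end{proof}

We denote the $\mu$-quantization of $L_\ell$ by $L^\mu_{\ell,\hbar}$.

\subsection{Level one}
Let $V_L[[\hbar]]^\eta$, with vertex operator $Y_L^\eta$, be the algebra of \cite[Section 6.1]{JKLT3}. On it $\mu\alpha_i=\alpha_{\mu(i)}$ and $\mu e_{\pm\alpha_i}=e_{\pm\alpha_{\mu(i)}}$. Let $\kappa_{i,i}(x)$ be the series defined there, and set $B_i=\big(2\hbar\,\kappa_{i,i}(0)/(q-q^{-1})\big)^{1/2}\in1+\hbar\C[[\hbar]]$.

\begin{prop}\label{lattice}
With $h_i=\alpha_i$ and $e_i^\pm=B_ie_{\pm\alpha_i}$, the algebra $V_L[[\hbar]]^\eta$ is the $\mu$-quantization of $L_1$.
\end{prop}

\begin{proof}
All numbered results quoted in this proof are from \cite{JKLT3}. The classical limit is $V_L\cong L_1$ by Corollary 5.11. Lemma 6.6 gives
$$\langle\eta'(\alpha_i,z),\alpha_j\rangle=\wt p_{ij}(z+\hbar)-a_{ij}z^{-1}.$$
With this, the first two relations of Proposition 5.9 are (V1) and (V2). Lemma 6.10 gives (V3), Lemma 6.8 gives (V5), and the last formula in the proof of Lemma 6.11 gives (V6). Since $\kappa_{i,i}(-2\hbar)=\kappa_{i,i}(0)$ by Lemma 7.1, Lemma 6.8 also gives (V4) with $K_i$ replaced by $e^T\vac$, where
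$$T=\sum_{n\ge1}\frac{(-2\hbar)^n}{n}\,\alpha_i(-n).$$

It remains to show that $K_i=e^T\vac$. We have $b_i=T\vac$, and $T$ is the constant term of the undeformed field $Y(b_i,z)$. The difference $Y_L^\eta(\alpha_i,z_1)-Y(\alpha_i,z_1)$ kills $\vac$. Its commutator with $Y(\alpha_i,z_2)$ is
$$-\langle\eta''(\alpha_i,z_1-z_2),\alpha_i\rangle=\wt r_{ii}(z_1-z_2+\hbar)-2(z_1-z_2)^{-2}.$$
So the constant term of $Y_L^\eta(b_i,z)$ is $T+Z$, where $Z\vac=0$ and $[Z,T]$ is the constant term of $\Omega(\partial)^2(\wt r_{ii}(z+\hbar)-2z^{-2})$. That is, $[Z,T]=\gamma_i$. Therefore $K_i=e^{-\gamma_i/2}e^{T+Z}\vac=e^T\vac$.
\end{proof}

\section{Twisted quantum affine algebras and $\phi$-coordinated $L^\mu_{\ell,\hbar}$-modules}

We can now state the main result. Call a restricted $\qtar$-module $W$ \emph{integrable} if the $X_i^\pm$ are locally nilpotent on every $W/\hbar^nW$, or equivalently on $W/\hbar W$.

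\begin{thm}\label{main}
Let $\ell\ne-h^\vee$. Let $J$ be a proper $\mu$-stable ideal of $V^\ell$ that is maximal or idempotent, and let $\V$ be the $\mu$-quantization of $V^\ell/J$.

{\rm(1)} Every equivariant $\phi$-coordinated quasi $\V$-module $W$ is a restricted $\qtar$-module of level $\ell$ with
$$h_i(x)=Y_W(h_i,x),\qquad e_i^\pm(x)=Y_W(e_i^\pm,x),$$
and $W/\hbar W$ is a twisted $V^\ell/J$-module. This functor is fully faithful.

{\rm(2)} If $J$ is idempotent, the functor is an isomorphism onto the category of restricted $\qtar$-modules $W$ of level $\ell$ such that $W/\hbar W$ is a twisted $V^\ell/J$-module. This applies to $\V=L^\mu_{\ell,\hbar}$ for every admissible $\ell$.

{\rm(3)} If $\ell\in\N$, the equivariant $\phi$-coordinated quasi $L^\mu_{\ell,\hbar}$-modules are exactly the restricted integrable $\qtar$-modules of level $\ell$. These are exactly the $\hbar$-adically completed direct sums of modules $L_\hbar(\Lambda)$ with $\Lambda\in P_+^\ell$.

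{\rm(4)} Let $\mu=1$ and let $\ell$ be admissible. A module of level $\ell$ in $\mathcal O_\hbar$ is a $\phi$-coordinated $L^1_{\ell,\hbar}$-module if and only if it is a completed direct sum of modules $L_\hbar(\lambda)$ with $\lambda\in Pr^\ell$.
\end{thm}

Part (3) and Proposition \ref{lattice} give the following.

\begin{coro}\label{levelone}
The formulas $h_i(x)=Y_W(\alpha_i,x)$ and $e_i^\pm(x)=B_iY_W(e_{\pm\alpha_i},x)$ define an isomorphism from the category of equivariant $\phi$-coordinated quasi $V_L[[\hbar]]^\eta$-modules to the category of restricted integrable $\qtar$-modules of level one. Each such module is a completed direct sum of modules $L_\hbar(\Lambda)$ with $\Lambda\in P_+^1$.
\end{coro}

\begin{rem}
In \cite[Theorem 6.22]{JKLT3} the scalar $\frac1{4\hbar}\log\frac{\kappa_{i,i}(0)}{\kappa_{i,i}(2\hbar)}$ is added to $Y_W(\alpha_i,x)$. Our computation shows that it should be omitted. In the notation of Proposition \ref{lattice}, the proof of \cite[Proposition 7.6]{JKLT3} identifies $e^T\vac$ with $e^{T+Z}\vac$, whereas these vectors differ by the factor $e^{\gamma_i/2}$. We have used neither of those two results.
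\end{rem}

\begin{rem}
The ideal $J=0$ is idempotent. In that case part (2) is a correspondence for all restricted modules of level $\ell$, of the kind already obtained in \cite{K1} and \cite{K3}.
\end{rem}

\section{Proof of Theorem \ref{main}}

We prove the four parts in order.

\begin{proof}[Proof of {\rm(1)}]
The module structure is given by Proposition \ref{dict}(b). The current system generates each $\V/\hbar^n\V$. So $Y_W$ is determined by the fields $h_i(x),e_i^\pm(x)$, and a $\C[[\hbar]]$-linear map that intertwines these fields intertwines all $Y_W(v,x)$. Thus the functor is fully faithful and injective on objects.

For the same reason, $Y_W$ is a homomorphism $\V\to U_W$ matching the current systems. Hence $V^\ell\to U_W/\hbar U_W$ factors through $\V/\hbar\V=V^\ell/J$. By Proposition \ref{dict}(a), $W/\hbar W$ is a twisted $V^\ell/J$-module.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
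Let $W$ be restricted of level $\ell$, with $W/\hbar W$ a twisted $V^\ell/J$-module. By Proposition \ref{dict}(a), $J$ maps to zero in $U_W/\hbar U_W$, so it acts as zero on this algebra. Proposition \ref{rigid}(a) gives a homomorphism $\V\to U_W$ matching the current systems. By (R0) it commutes with $\mu$. Pulling back the equivariant $U_W$-module $W$ gives the required $\V$-module. The last assertion follows from Lemma \ref{idem}.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
The first assertion follows from part (2) and Lemma \ref{regular}. Completed direct sums of the $L_\hbar(\Lambda)$ are restricted and integrable by Theorem \ref{ek}.

Conversely, let $W$ be restricted and integrable of level $\ell$. By Lemma \ref{regular}, $W_0=W/\hbar W=\bigoplus_sL(\Lambda_s)$ with $\Lambda_s\in P_+^\ell$. There is an algebra isomorphism $U_\hbar(\mathfrak{sl}_2)\cong U(\mathfrak{sl}_2)[[\hbar]]$ that fixes $H$ and is the identity modulo $\hbar$ \cite[Section 6.4]{CP}. So for each $i\in\wh I$, the space $W/\hbar^nW$ is an $\mathfrak{sl}_2$-module. It is an iterated extension of locally finite modules, hence locally finite. Therefore the $H_i$ are simultaneously diagonalizable on $W/\hbar^nW$.

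We lift the highest weight vector of $L(\Lambda_s)$ to a vector of $W$ of weight $\Lambda_s$ killed by all $X_i^+$. Suppose this has been done modulo $\hbar^n$, and choose a further lift $w\in W/\hbar^{n+1}W$ of weight $\Lambda_s$. Write $X_i^+w=\hbar^nu_i$ with $u_i\in W_0$. Define an action of the $x_i^+$ on $W_0\oplus\C w$ by $x_i^+w=u_i$. The quantum Serre relations, applied to $w$, show that the classical Serre relations hold for this action. So $x_i^+\mapsto u_i$ extends to a $1$-cocycle of $\n_+$ with values in $W_0$, of weight $\Lambda_s$. Its values lie in finitely many summands.

By the Garland--Lepowsky theorem \cite{GL}, the weights of $H^1(\n_+,L(\Lambda))$ are $\Lambda-(\Lambda(H_i)+1)\alpha_i$ for $i\in\wh I$. None of them is dominant. So the cocycle is a coboundary: $u_i=x_i^+u$ for some $u\in W_0$ of weight $\Lambda_s$. Then $w-\hbar^nu$ is the next lift. Let $w_s\in W$ be the limit.

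Put $m=\Lambda_s(H_i)$. For $k>m+1$, the vector $X_i^+(X_i^-)^kw_s$ is a unit multiple of $(X_i^-)^{k-1}w_s$. Since $X_i^-$ is locally nilpotent modulo each $\hbar^n$, descending induction gives $(X_i^-)^{m+1}w_s=0$.

Let $M_\Lambda$ be the separated complete module generated by a vector of weight $\Lambda$ subject to being killed by all $X_i^+$ and all $(X_i^-)^{\Lambda(H_i)+1}$. Then $M_\Lambda/\hbar M_\Lambda=L(\Lambda)$ by \cite[Corollary 10.4]{Kac}. The vectors $w_s$ define a map from the completed direct sum of the $M_{\Lambda_s}$ to $W$, and this map is bijective modulo $\hbar$. It is surjective by completeness. It is injective because $W$ is torsion-free and the source is separated. The case $W=L_\hbar(\Lambda)$ shows that $M_\Lambda\cong L_\hbar(\Lambda)$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(4)}]
Sufficiency follows from part (2) and Theorems \ref{arakawa} and \ref{ek}.

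Conversely, let $W\in\mathcal O_\hbar$ be a $\phi$-coordinated $L^1_{\ell,\hbar}$-module, and write $W=\mathcal F(M)$. By part (1), $M/\hbar M$ is an $L_\ell$-module. The ideal $J_\ell=J_\ell\cdot J_\ell$ acts as zero on any $V^\ell$-module that is an extension of two $L_\ell$-modules. So each $M/\hbar^nM$ is an $L_\ell$-module in $\mathcal O$, and it is completely reducible by Theorem \ref{arakawa}. Hence each map $M/\hbar^{n+1}M\to M/\hbar^nM$ splits in $\mathcal O$. Composing the splittings gives a section $M/\hbar M\to M$, and so $M\cong(M/\hbar M)[[\hbar]]$. By Theorem \ref{arakawa}, $M/\hbar M$ is a direct sum of modules $L(\lambda)$ with $\lambda\in Pr^\ell$. Applying $\mathcal F$ completes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{JKLT3}

\bibitem[A]{A} T. Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$, Duke Math. J. 165 (2016), 67--93.

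\bibitem[B]{B} J. Beck, Braid group action and quantum affine algebras, Comm. Math. Phys. 165 (1994), 555--568.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{A Guide to Quantum Groups}, Cambridge Univ. Press, 1994.

\bibitem[CJKT]{CJKT} F. Chen, N. Jing, F. Kong and S. Tan, Twisted quantum affinizations and quantization of extended affine Lie algebras, Trans. Amer. Math. Soc. 376 (2023); arXiv:2006.14783.

\bibitem[CLTW]{CLTW} F. Chen, X. Liao, S. Tan and Q. Wang, $(G,\chi_\phi)$-equivariant $\phi$-coordinated modules for vertex algebras, arXiv:2103.10038.

\bibitem[Da]{Da} I. Damiani, Drinfeld realization of affine quantum algebras: the relations, Publ. RIMS 48 (2012), 661--733; From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity, Publ. RIMS 51 (2015), 131--171.

\bibitem[DM]{DM} J. Ding and T. Miwa, Zeros and poles of quantum current operators and the condition of quantum integrability, Publ. RIMS 33 (1997), 277--284.

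\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, Adv. Math. 132 (1997), 148--166.

\bibitem[Dr]{Dr} V. Drinfeld, A new realization of Yangians and quantized affine algebras, Soviet Math. Dokl. 36 (1988), 212--216.

\bibitem[EK1]{EK1} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V, Selecta Math. 6 (2000), 105--130.

\bibitem[EK2]{EK2} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, VI, Transform. Groups 13 (2008), 527--539.

\bibitem[FJ]{FJ} I. Frenkel and N. Jing, Vertex representations of quantum affine algebras, Proc. Natl. Acad. Sci. USA 85 (1988), 9373--9377.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992), 123--168.

\bibitem[G]{G} H. Garland, The arithmetic theory of loop groups, Publ. Math. IH\'ES 52 (1980), 5--136.

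\bibitem[GL]{GL} H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, Invent. Math. 34 (1976), 37--76.

\bibitem[JKLT1]{JKLT1} N. Jing, F. Kong, H. Li and S. Tan, $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for nonlocal vertex algebras, J. Algebra 570 (2021), 24--74.

\bibitem[JKLT2]{JKLT2} N. Jing, F. Kong, H. Li and S. Tan, Deforming vertex algebras by vertex bialgebras, Commun. Contemp. Math. 26 (2024).

\bibitem[JKLT3]{JKLT3} N. Jing, F. Kong, H. Li and S. Tan, Twisted quantum affine algebras and equivariant $\phi$-coordinated modules for quantum vertex algebras, arXiv:2212.01895.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KK]{KK} V. Kac and D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979), 97--108.

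\bibitem[K1]{K1} F. Kong, Quantum affine vertex algebras associated to untwisted quantum affinization algebras, arXiv:2212.04888.

\bibitem[K2]{K2} F. Kong, Representations of quantum lattice vertex algebras, arXiv:2404.03552.

\bibitem[K3]{K3} F. Kong, Filtration and gradation of quantum affine vertex algebras, arXiv:2607.11750.

\bibitem[Ko]{Ko} S. Ko\v zi\'c, On the quantum affine vertex algebra associated with trigonometric $R$-matrix, Selecta Math. 27 (2021).

\bibitem[Li1]{Li1} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, Contemp. Math. 193 (1996), 203--236.

\bibitem[Li2]{Li2} H. Li, Constructing quantum vertex algebras, Internat. J. Math. 17 (2006), 441--476.

\bibitem[Li3]{Li3} H. Li, $\hbar$-adic quantum vertex algebras and their modules, Comm. Math. Phys. 296 (2010), 475--523.

\bibitem[Li4]{Li4} H. Li, $\phi$-coordinated quasi-modules for quantum vertex algebras, Comm. Math. Phys. 308 (2011), 703--741.

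\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
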